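\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathbb{V}\mathrm{ar}}

\title{An elementary approach to maximal independent sets and maximal matchings in series--parallel and related graph classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Drmota, Ramos, Requil\'e and Ru\'e determined the asymptotic number and the size distribution of maximal independent sets and maximal matchings in block--stable graph classes under an extended subcriticality condition.
We give a short, self--contained proof of their theorems which handles both structures at once.
Cutting a graph only at the vertices of the independent set, or at the unmatched vertices, yields an exact formula by Lagrange inversion, and one Gaussian integral evaluates it.
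Neither the Drmota--Lalley--Woods theorem nor singularity analysis is used.
The proof needs fewer hypotheses, and it shows that the variance constants are always positive.
\end{abstract}

\section{Introduction}\label{sec:intro}

All graphs are simple and labelled.
A set of vertices is \emph{independent} if it spans no edge, and a \emph{matching} is a set of pairwise disjoint edges.
Either is called \emph{maximal} if it is maximal under inclusion.

Given a graph class $\mathcal G$, let $g_n$ be the number of its members on $\{1,\dots,n\}$, and let $\rho$ be the radius of convergence of $\sum g_nx^n/n!$.
We write $\mathcal I_n$ for the set of pairs formed by one of these $g_n$ graphs and one of its maximal independent sets.
The set $\mathcal M_n$ is defined in the same way for maximal matchings.

Drmota, Ramos, Requil\'e and Ru\'e~\cite{DRRR} studied $\mathcal I_n$ and $\mathcal M_n$ for aperiodic block--stable classes whose blocks satisfy three analytic conditions (C1)--(C3).
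Forests, cacti graphs and series--parallel graphs are the main examples.
Our aim is to give a simpler proof of their two main theorems.
We use only a consequence of (C3), stated as condition (S) in Subsection~\ref{ssec:subcr}.
The first theorem is enumerative.

\begin{theorem}\label{thm:count}
Let $\mathcal G$ be a block--stable class satisfying {\rm(S)}.
There are constants $A_1,A_2>0$ and $\rho_1,\rho_2\in(0,\rho)$ such that
\[
|\mathcal I_n|\sim A_1\,n^{-5/2}\rho_1^{-n}\,n!
\qquad\text{and}\qquad
|\mathcal M_n|\sim A_2\,n^{-5/2}\rho_2^{-n}\,n!.
\]
\end{theorem}

In the setting of~\cite{DRRR} one also has $g_n\sim c\,n^{-5/2}\rho^{-n}n!$, as for every aperiodic subcritical class~\cite{DFKKR}.
Dividing by this estimate gives the following.

\begin{corollary}
If moreover $g_n\sim c\,n^{-5/2}\rho^{-n}n!$, then the average numbers of maximal independent sets and of maximal matchings in a graph of $\mathcal G$ on $n$ vertices are asymptotic to $(A_1/c)\alpha^n$ and $(A_2/c)\beta^n$, where $\alpha=\rho/\rho_1>1$ and $\beta=\rho/\rho_2>1$.
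\end{corollary}

The second theorem describes the sizes.

\begin{theorem}\label{thm:size}
Let $\mathcal G$ be as in Theorem~\ref{thm:count}.
Let $SI_n$ be the size of the independent set in a uniformly random element of $\mathcal I_n$, and $SM_n$ the size of the matching in a uniformly random element of $\mathcal M_n$.
There are positive constants $\mu,\lambda,\sigma_1^2,\sigma_2^2$ such that
\begin{align*}
\E[SI_n]&=\mu n+O(1), & \Var[SI_n]&=\sigma_1^2n+O(1),\\
\E[SM_n]&=\lambda n+O(1), & \Var[SM_n]&=\sigma_2^2n+O(1).
\end{align*}
Both variables, centred and divided by their standard deviations, converge in distribution to $\mathrm N(0,1)$.
\end{theorem}

In~\cite{DRRR} the positivity of $\sigma_1^2$ and $\sigma_2^2$ is a hypothesis of the limit law, to be checked class by class.
The proof there sets up a system of three equations for each problem and studies its Jacobian determinant.
It then invokes the Drmota--Lalley--Woods theorem~\cite[Theorem~2.33]{DrmotaBook}, singularity analysis and a quasi--powers theorem.

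We proceed differently.
Call a vertex \emph{black} if it lies in the independent set, respectively if it is unmatched.
In both problems, the parts of the graph that meet at a black cut vertex do not constrain each other.
Cutting only at these vertices therefore gives a single equation of Lagrange type, and with it an exact formula (Lemma~\ref{lem:formula}).
A monotonicity argument shows that the formula has a saddle point inside the domain of convergence (Lemma~\ref{lem:saddle}).
One estimate at that point (Lemma~\ref{lem:local}) then gives the count, the moments and the limit law together.
Apart from standard calculus and probability, Lagrange inversion is the only theorem that the proof quotes.

Let us mention the earlier work on which we draw.
For maximal independent sets in trees, the count and the mean are due to Meir and Moon~\cite{MM}.
The three vertex types below come from~\cite{DRRR}, and Lemma~\ref{lem:blocks} is a variant of the block decomposition given there.
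Observing a multitype tree only at the vertices of one type is a known device~\cite{Miermont,Stephenson,ABST}, akin to the elimination of unknowns in~\cite{Drmota97}.
Janson, Riordan and Warnke~\cite{JRW} analyse trees with one fertile and one barren type through a formula like ours and a two--dimensional saddle point; see also~\cite{Stufler}, and~\cite{KSSW} for series--parallel graphs counted by vertices and edges.
Lemma~\ref{lem:local} is an estimate of this kind, namely a first--order Edgeworth expansion.
The general results on branching processes assume (near) criticality and moment bounds, which is what Lemma~\ref{lem:saddle} has to establish here.

\paragraph{Structure of the paper.}
Section~\ref{sec:prel} fixes the notation and the hypothesis.
The exact formula is derived in Section~\ref{sec:count}, and both theorems are proved in Section~\ref{sec:asym}.
In Section~\ref{sec:appl} we check (S) for the three main examples, and Section~\ref{sec:rem} contains closing remarks.

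\section{Preliminaries}\label{sec:prel}

\subsection{Generating functions}

We use exponential generating functions (EGFs) as in~\cite{FS}.
A \emph{rooted} structure has a distinguished vertex; in a \emph{pointed} structure this vertex is moreover unlabelled and not counted.
Our EGFs have non--negative coefficients, so identities between them can be evaluated at any positive point, with values in $[0,\infty]$.
The symbol $\succeq$ compares series coefficientwise.
Inequalities between vectors, strict or not, are meant in every coordinate.

The following comparison principle is folklore (see~\cite{EKL} for monotone iteration in positive systems).

\begin{lemma}\label{lem:compare}
Let $\Psi$ be a vector of series with non--negative coefficients, and let $Y(\mathbf x)$ be the formal solution of $Y=x\Psi(\mathbf x,Y)$, where $\mathbf x$ consists of $x$ and possibly other variables.
Fix a positive point $\mathbf x$.
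\begin{itemize}
\item[\rm(a)] If $x\Psi(\mathbf x,y)\le y$ for some finite $y\ge0$, then $Y(\mathbf x)\le y$.
In particular, $Y$ converges near the origin if $\Psi$ does.
\item[\rm(b)] Suppose that $y=Y(\mathbf x)$ is finite, that $\Psi$ converges near $(\mathbf x,y)$, and that $x\,\partial_y\Psi(\mathbf x,y)\,v<v$ for some vector $v>0$.
Then $Y$ converges near $\mathbf x$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The iterates of $Y\mapsto x\Psi(\mathbf x,Y)$, started at $0$, increase coefficientwise to the solution.
By induction their values at $\mathbf x$ are at most $y$.

(b) For small $\delta>0$ we have $x\Psi(\mathbf x,y+\delta v)=y+\delta x\,\partial_y\Psi(\mathbf x,y)\,v+O(\delta^2)<y+\delta v$.
This persists when $\mathbf x$ is slightly increased, and then (a) applies.
\end{proof}

\subsection{Graph decompositions}

The \emph{blocks} of a graph are its bridges and its maximal 2--connected subgraphs.
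A class $\mathcal G$ is \emph{block--stable} if it contains the single edge, and a graph lies in $\mathcal G$ exactly when all its blocks do.
This includes the stability under connected components that is used in~\cite{DRRR}.

We refer to independent sets as case~I and to matchings as case~M.
Put $d=1$ in case~I and $d=2$ in case~M.
A \emph{coloured graph} is a graph of $\mathcal G$ with an independent set of \emph{black} vertices, the other vertices being \emph{white}.
In case~M it also carries a matching that uses only white vertices.
A white vertex is \emph{covered} if it has a black neighbour (case~I), or if it is matched (case~M).
A \emph{configuration} is a coloured graph whose white vertices are all covered.
The configurations on $n$ vertices are thus the elements of $\mathcal I_n$, respectively of $\mathcal M_n$.

\subsection{The subcriticality condition}\label{ssec:subcr}

Black, covered white and uncovered white vertices have \emph{type} $0$, $1$ and $2$ respectively.
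Let $B(u)=B(u_0,u_1,u_2)$ be the EGF of coloured blocks, with $u_i$ marking the vertices of type $i$.
Its partial derivatives are denoted by $B_i$ and $B_{ij}$.
Our hypothesis, in each of the two cases, is:
\begin{itemize}
\item[(S)] \emph{$B$ converges near the origin, and near every positive point $u$ at which $B_{00}$, $B_{11}$ and $B_{22}$ are all finite.}
\end{itemize}

Condition (C3) of~\cite{DRRR} requires that for every positive $u$ there be an $i$ such that $x^2B_{ii}(xu)\to\infty$ as $x$ increases to the radius of convergence $R(u)>0$ of $x\mapsto B(xu)$.
If all three $B_{ii}(u)$ are finite, this forces $R(u)>1$.
Hence (C3) implies (S).

\section{Counting in block--stable graph classes}\label{sec:count}

A \emph{piece} is a connected configuration with at least two vertices and no black cut vertex.
Let $F(x,w)$ be the EGF of pieces pointed at a black vertex, and let $C(x,t)$ be the EGF of connected configurations.
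In both series the first variable marks white vertices and the second marks black ones.

The number of white vertices of a configuration is a multiple of $d$.
A path formed by a black vertex, $d$ white vertices and possibly one more black vertex is a piece.
Therefore
\begin{equation}\label{eq:paths}
F\text{ is a series in $x^d$ and $w$,}\qquad\text{and}\qquad F\succeq x^d+x^dw .
\end{equation}

\begin{lemma}\label{lem:formula}
The series $T=t\,\partial C/\partial t$ satisfies $T=t\,e^{F(x,T)}$.
Consequently, for $1\le k\le n$,
\begin{equation}\label{eq:formula}
[x^{n-k}t^k]\,C(x,t)=\frac1{k^2}\,[x^{n-k}w^{k-1}]\,e^{kF(x,w)} .
\end{equation}
\end{lemma}

\begin{proof}
In the block tree of a connected configuration, merge blocks whenever they share a white vertex.
Every white vertex keeps all its edges, so the resulting subgraphs are pieces.
They are attached to each other at black vertices in a tree--like way.
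Conversely, attaching pieces in this way always produces a configuration.
So a connected configuration rooted at a black vertex consists of the root and a set of pieces pointed at it, in which every other black vertex is again the root of such a configuration.
This is the equation for $T$.
Lagrange inversion~\cite[Appendix~A.6]{FS} gives $[t^k]T=\frac1k[w^{k-1}]e^{kF(x,w)}$, and $[t^k]T=k[t^k]C$.
\end{proof}

The next lemma serves only to transfer the hypothesis from $B$ to $F$.
Define
\[
\Phi(u)=(\Phi_1,\Phi_2)=
\begin{cases}
e^{B_2}\,(e^{B_1},\,e^{B_1}-1)&\text{in case I},\\
e^{B_2}\,(1,\,B_1)&\text{in case M}.
\end{cases}
\]

\begin{lemma}\label{lem:blocks}
We have $F=B_0(w,U_1,U_2)$, where $U(x,w)=(U_1,U_2)$ is the solution of $U=x\,\Phi(w,U_1,U_2)$.
\end{lemma}

\begin{proof}
Consider connected coloured graphs with no black cut vertex, rooted at a white vertex, in which all other white vertices are covered.
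Let $U_2$ count those whose root is covered.
Let $U_1$ count all of them in case~I, and those whose root is uncovered in case~M.
Then $U_i$ counts what may hang, inside a piece, from a white vertex that has type $i$ in a given block.
Nothing may hang from a black vertex.
Hence $B_i(w,U_1,U_2)$ counts blocks pointed at a vertex of type $i$, together with everything that hangs from their other vertices.

The pointed vertex of a piece lies in exactly one block, which gives the formula for $F$.
A white root lies in any set of blocks that do not cover it, which gives the factor $xe^{B_2}$.
In case~I the number of blocks that do cover it is arbitrary for $U_1$ and positive for $U_2$.
In case~M it is zero for $U_1$ and one for $U_2$.
\end{proof}

The colourings of the single edge show that $B\succeq u_0u_d$, and in case~M also $B\succeq u_1^2/2$.
It follows that $\Phi_1$ and $\Phi_2$ both depend on $u_0$, and that
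\begin{equation}\label{eq:dominate}
F\succeq U_1\succeq U_2\quad\text{in case I},\qquad
F\succeq U_2\succeq U_1^2\succeq xU_1\quad\text{in case M}.
\end{equation}
Rooted connected configurations with no black vertex are counted by $U_2(x,0)$, so
\begin{equation}\label{eq:noblack}
F(x,0)\succeq C(x,0).
\end{equation}

\section{Asymptotic analysis. Proofs of Theorems~\ref{thm:count} and~\ref{thm:size}}\label{sec:asym}

From now on we assume (S).
We first find a saddle point for~\eqref{eq:formula}.
The key observation is that the derivative $\partial U/\partial w$ can itself serve as the vector $v$ in Lemma~\ref{lem:compare}(b).

\begin{lemma}\label{lem:saddle}
There are $r,\tau>0$ such that $F$ converges near $(r,\tau)$ and
\begin{equation}\label{eq:saddle}
\tau=r\,e^{F(r,\tau)},\qquad \tau F_w(r,\tau)=1 .
\end{equation}
\end{lemma}

\begin{proof}
Write $T(x)=T(x,x)$, so that $T=xe^{F(x,T)}$, and let $r$ be its radius of convergence.
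Since $B$ converges near the origin, so do $U$, $F$ and $T$, by Lemma~\ref{lem:compare}(a).
Thus $r>0$.
For $0<x<r$, differentiation gives $T'\ge T/x+TF_w(x,T)\,T'$, and therefore $TF_w(x,T)<1$.
As $F_w\ge x^d$ and $T\ge x$, both $r$ and $\tau=T(r)$ are finite.
By monotone convergence,
\[
\tau=r\,e^{F(r,\tau)}\qquad\text{and}\qquad\tau F_w(r,\tau)\le1 .
\]

We now evaluate all series at $(x,w)=(r,\tau)$ and at the positive point $u=(\tau,U_1,U_2)$.
Since $F$ and $F_w$ are finite, so are $U$ and $v=\partial U/\partial w$, by~\eqref{eq:dominate}.
Differentiating the equation for $U$ gives
\begin{equation}\label{eq:v}
v=r\,\frac{\partial\Phi}{\partial u_0}+r\Bigl(v_1\frac{\partial\Phi}{\partial u_1}+v_2\frac{\partial\Phi}{\partial u_2}\Bigr),
\qquad\text{where }\ \frac{\partial\Phi}{\partial u_0}>0 .
\end{equation}
Hence $v>0$, and all first derivatives of $\Phi$ are finite.
We have
\[
B_{00}\le F_w,\qquad B_{11}\le\partial\Phi_2/\partial u_1,\qquad B_{22}\le\partial\Phi_1/\partial u_2,
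\]
so (S) shows that $B$, and with it $\Phi$, converges near $u$.
By~\eqref{eq:v} and Lemma~\ref{lem:compare}(b), $U$ converges near $(r,\tau)$.
It is then continuous there, so $F=B_0(w,U_1,U_2)$ converges near $(r,\tau)$ as well.

Finally, if $\tau F_w<1$, then Lemma~\ref{lem:compare}(b) with $v=1$ shows that $T$ converges near $r$.
This contradicts the definition of $r$.
\end{proof}

For $m=(m_1,m_2)$ put $f_m=r^{m_1}\tau^{m_2}[x^{m_1}w^{m_2}]F$.
These weights decay exponentially by Lemma~\ref{lem:saddle}, and $f_{(d,0)},f_{(d,1)}>0$ by~\eqref{eq:paths}.
So the matrix $\Sigma$ with entries $\Sigma_{ij}=\sum_mm_im_jf_m$ is positive definite, and we may define
\[
\kappa=\frac1{1+rF_x(r,\tau)}\in(0,1),\qquad
\sigma^2=\frac{\kappa^3\det\Sigma}{\Sigma_{22}}>0,\qquad
a=\frac{\tau}{\sqrt{2\pi\kappa^3\Sigma_{22}}}>0 .
\]
Let $\varphi$ be the density of $\mathrm N(0,\sigma^2)$.
Let $c_{n,k}=r^n[x^{n-k}t^k]C$, which vanishes unless $d$ divides $n-k$.

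\begin{lemma}\label{lem:local}
There is an odd polynomial $p$ such that, uniformly for $0\le k\le n$ with $d\mid n-k$,
\[
c_{n,k}=\frac{ad}{n^3}\left(\varphi(s)\Bigl(1+\frac{p(s)}{\sqrt n}\Bigr)+O\Bigl(\frac{e^{-|s|}}n\Bigr)\right),
\qquad\text{where } s=\frac{k-\kappa n}{\sqrt n}.
\]
\end{lemma}

\begin{proof}
Let $\psi(\zeta)=\sum_mf_m(e^{m\cdot\zeta}-1-m\cdot\zeta)$, with quadratic part $\psi_2(\zeta)=\frac12\zeta\cdot\Sigma\zeta$ and cubic part $\psi_3(\zeta)$.
By~\eqref{eq:saddle},
\[
F(re^{\zeta_1},\tau e^{\zeta_2})=\log(\tau/r)+(1/\kappa-1)\zeta_1+\zeta_2+\psi(\zeta).
\]
Let $n$ be large, put $\eps=n^{-1/2}$, and choose $h=\pm1$ with $hs=-|s|$.
For $k\ge1$ we extract the coefficient in~\eqref{eq:formula} by averaging over $x=re^{\eps\zeta_1}$ and $w=\tau e^{\eps\zeta_2}$, where $\zeta=(h,0)+i\theta$.
Since $F$ is a series in $x^d$ and $d\mid n-k$, it suffices to let $\eps\theta$ range over $Q=[-\pi/d,\pi/d]\times[-\pi,\pi]$.
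This gives
\begin{equation}\label{eq:integral}
c_{n,k}=\frac{\tau d}{4\pi^2\kappa^2n^3}\int_{\sqrt n\,Q}e^{E}\,e^{s\zeta_1/\kappa}\,\mathrm d\theta,
\qquad E=k\psi(\eps\zeta)+\eps\zeta_2-2\log\frac k{\kappa n},
\end{equation}
where $|e^{s\zeta_1/\kappa}|=e^{-|s|/\kappa}$.
Keeping only $m=(d,0)$ and $m=(d,1)$ in the sum below, we find $\delta>0$ such that on the whole domain of integration
\begin{equation}\label{eq:real}
\operatorname{Re}\psi(\eps\zeta)=\psi(\eps h,0)-\sum_mf_me^{\eps hm_1}\bigl(1-\cos(\eps\,m\cdot\theta)\bigr)
\le\eps^2\bigl(O(1)-\delta|\theta|^2\bigr).
\end{equation}
In particular $c_{n,k}=O(e^{-|s|/\kappa})$.
If $1\le k<\kappa n/2$, then $|s|>\kappa\sqrt n/2$.
As $\kappa<1$, the error term of the lemma then absorbs both this bound and the main term.
The same holds for $k=0$, since $c_{n,0}$ is exponentially small in $n$ by~\eqref{eq:noblack}.

Now let $k\ge\kappa n/2$, and put $L=1+|s|+|\theta|=O(\sqrt n)$.
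As $k/n=\kappa+\eps s$, Taylor's formula gives
\[
E=E_0+\eps P(s,\zeta)+O(\eps^2L^4),\qquad
E_0=\kappa\psi_2(\zeta),\quad P=\kappa\psi_3(\zeta)+s\psi_2(\zeta)+\zeta_2-2s/\kappa .
\]
By~\eqref{eq:real} and the positivity of $\Sigma$, both $e^E$ and $e^{E_0}$ are $O(e^{-\delta'|\theta|^2})$ for some $\delta'>0$.
From $|e^E-e^{E_0}(1+E-E_0)|\le|E-E_0|^2\max(|e^E|,|e^{E_0}|)$ we obtain
\[
e^E=e^{E_0}(1+\eps P)+O\bigl(\eps^2L^6e^{-\delta'|\theta|^2}\bigr).
\]
The error contributes $O(\eps^2(1+|s|)^6e^{-|s|/\kappa})=O(\eps^2e^{-|s|})$ to the integral in~\eqref{eq:integral}.
At the same cost we may integrate the main term over all of $\mathbb R^2$.

The Gaussian integral $\frac1{4\pi^2}\int_{\mathbb R^2}e^{E_0+y\cdot\zeta}\,\mathrm d\theta$ equals the density $\Gamma(y)$ of $\mathrm N(0,\kappa\Sigma)$.
Inserting a factor $\zeta_j$ amounts to differentiating in $y_j$.
So the main term of $c_{n,k}$ is
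\[
\frac{\tau d}{\kappa^2n^3}\,\bigl(\Gamma+\eps P(s,\nabla)\Gamma\bigr)(s/\kappa,0).
\]
By the definitions of $a$ and $\sigma$, we have $\tau\kappa^{-2}\Gamma(s/\kappa,0)=a\varphi(s)$.
Since $\Gamma$ is even and $P(-s,-\zeta)=-P(s,\zeta)$, the polynomial $p(s)=(P(s,\nabla)\Gamma/\Gamma)(s/\kappa,0)$ is odd.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:count} and~\ref{thm:size}]
\emph{Connected configurations.}
In Lemma~\ref{lem:local}, $s$ runs through an arithmetic progression of step $d/\sqrt n$ in $[-\kappa\sqrt n,(1-\kappa)\sqrt n]$.
If $H$ is a polynomial times $\varphi$, its tails outside this interval are negligible, and the trapezoidal rule with this step has error $O(n^{-1}\int|H''|)$.
Hence, for $j=0,1,2$,
\[
\sum_ks^jc_{n,k}=a\,n^{-5/2}\left(\int_{\mathbb R}s^j\varphi(s)\Bigl(1+\frac{p(s)}{\sqrt n}\Bigr)\mathrm ds+O\Bigl(\frac1n\Bigr)\right).
\]
As $p$ is odd, the three integrals are $1$, $O(n^{-1/2})$ and $\sigma^2$.
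Thus $c_n=\sum_kc_{n,k}\sim an^{-5/2}$, and the number of black vertices in a uniform connected configuration has mean $\kappa n+O(1)$ and variance $\sigma^2n+O(1)$.
Riemann sums over intervals show that it is asymptotically normal.

\smallskip\noindent
\emph{All configurations.}
We use the standard largest--part argument for subexponential sequences (cf.~\cite{CNW}).
A configuration is a set of connected ones, so the number of configurations on $n$ vertices is $n!\,r^{-n}$ times
\begin{equation}\label{eq:sets}
\sum_{j\ge1}\ \sum_{n_1+\dots+n_j=n}\frac{c_{n_1}\cdots c_{n_j}}{j!}.
\end{equation}
Index a term by $j$, the position of its first largest part, and the list $\ell_1,\dots,\ell_{j-1}$ of the other parts.
The largest part is at least $n/j$.
So $n^{5/2}$ times the term is at most a constant times $j^{5/2}c_{\ell_1}\cdots c_{\ell_{j-1}}/j!$, and it tends to $a\,c_{\ell_1}\cdots c_{\ell_{j-1}}/j!$ as $n\to\infty$.
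Since $\gamma=\sum_{n\ge1}c_n$ is finite, this majorant is summable, even after multiplication by $j^2$.
By dominated convergence, \eqref{eq:sets} is asymptotic to $ae^\gamma n^{-5/2}$.
This proves the estimates of Theorem~\ref{thm:count}, with $A_d=ae^\gamma$ and $\rho_d=r$.

The same majorant gives two facts about a uniform configuration on $n$ vertices: its number $N$ of components satisfies $\E[N^2]=O(1)$, and the number of vertices outside its largest component is bounded in probability.
Given their vertex sets, the components are independent uniform connected configurations.
So the number $K_n$ of black vertices has conditional mean $\kappa n+O(N)$ and conditional variance $\sigma^2n+O(N)$.
By the laws of total expectation and total variance,
\[
\E[K_n]=\kappa n+O(1),\qquad\Var[K_n]=\sigma^2n+O(1).
\]
Moreover $K_n$ inherits asymptotic normality from the largest component.
As $SI_n=K_n$ in case~I and $SM_n=(n-K_n)/2$ in case~M, Theorem~\ref{thm:size} follows, with $(\mu,\sigma_1^2)=(\kappa,\sigma^2)$ and $(\lambda,\sigma_2^2)=((1-\kappa)/2,\sigma^2/4)$ in the respective cases.

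\smallskip\noindent
\emph{The inequality $r<\rho$.}
There is one piece that every connected graph with at least three vertices can avoid.
In case~I, extend the set of leaves to a maximal independent set; then no piece is a single edge, whose white end would be a leaf.
In case~M, take a maximum matching; then no piece is a path black--white--white--black, which would be augmenting.

Deleting this piece turns $F$ into $\tilde F=F-x^dw^{d-1}$.
As in Lemma~\ref{lem:formula}, the connected configurations that avoid it, rooted at a black vertex, are counted by the solution of $\tilde T=xe^{\tilde F(x,\tilde T)}$.
By~\eqref{eq:saddle} we have $re^{\tilde F(r,\tau)}<\tau$, and this persists when $r$ is slightly increased.
So $\tilde T$ converges beyond $r$ by Lemma~\ref{lem:compare}(a), as does $C(x,0)$ by~\eqref{eq:noblack}.
For $n\ge3$, the class $\mathcal G$ has at most $n!\,[x^n](\tilde T(x)+C(x,0))$ connected graphs on $n$ vertices.
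Hence their EGF converges beyond $r$, and so does its exponential $\sum g_nx^n/n!$.
\end{proof}

\section{Applications}\label{sec:appl}

The proofs are now complete.
We add that Lemma~\ref{lem:compare} also verifies (S) in the three examples of~\cite{DRRR}, with no need to compute $B$.

\subsection{Cayley trees}

For forests $B$ is a polynomial, so (S) holds.
As an illustration, in case~M Lemma~\ref{lem:blocks} gives $F=x^2e^{2w+2F}$.
Then~\eqref{eq:saddle} reduces to $2\tau^2(1+\tau)e^{2\tau}=1$, with $\lambda=F(r,\tau)=1/(2+2\tau)$ and $r=\tau e^{-\lambda}$.
We obtain $\lambda\approx0.3570$ and $\beta=1/(er)\approx1.3131$, in agreement with~\cite{DRRR}.

\subsection{Cacti graphs and series--parallel graphs}

We recall the classical decomposition of series--parallel graphs (see~\cite{BGKN}).
A \emph{network} has two ordered, unlabelled poles.
It is a non--empty parallel composition of at most one edge and a set of \emph{series} networks.
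A series network splits uniquely, at its first cut vertex, into a non--series network and a network.
Blocks with a distinguished directed edge correspond to the networks whose poles are adjacent.

Fix a positive point $u$ and let $b_n=[x^n]B(xu)$.
In a coloured network, give weight $xu_i$ to each inner vertex of type $i$.
Sort the coloured series networks by the types of their poles, and let $Y(x)$ be the vector of the resulting non--zero EGFs.
When coloured graphs are glued at a vertex, the old types of this vertex determine both whether the gluing is allowed and its new type.
Hence $Y=x\Psi(Y)$, where $\Psi$ has non--negative coefficients.
Each coordinate of $\Psi$ is dominated by a multiple of $\exp(2\sum_jY_j)$, so $\Psi$ is entire.
For cacti, whose blocks are edges and cycles, let $Y$ count coloured paths with at least one inner vertex instead.
The same equation then holds with an affine $\Psi$.

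In both classes there is a constant $K=K(u)$ such that
\[
Kx^2\exp\Bigl(\sum_jY_j(x)\Bigr)\succeq B(xu)
\qquad\text{and}\qquad
[x^n]Y_j\le K(n+3)\,b_{n+3}.
\]
For the first bound, distinguish a directed edge of a block.
For the second, join both poles to a new white vertex.
This gives a rooted coloured block, leaves the types of the inner vertices unchanged, and is at most two--to--one.

By Lemma~\ref{lem:compare}(a) and the first bound, $B$ converges near the origin.
Suppose that all three $B_{ii}(u)$ are finite.
Then $\sum n^2b_n<\infty$, since a monomial of degree $n$ has an exponent of at least $n/3$.
By the second bound, $y=Y(1)$ and $v=Y'(1)$ are finite, and
\[
v=y+\partial_y\Psi(y)\,v>\partial_y\Psi(y)\,v .
\]
By Lemma~\ref{lem:compare}(b), $Y$ converges beyond $x=1$, and then so does $B(xu)$.
This proves (S) for both classes in both cases.

\section{Remarks and further research}\label{sec:rem}

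Apart from convergence near the origin, (S) was used at a single point, namely $u=(\tau,U_1,U_2)$ in the proof of Lemma~\ref{lem:saddle}.
The theorems therefore hold for any block--stable class whose series $B$ converges near that point.
It would be interesting to have a structural criterion for this.

Like that of~\cite{DRRR}, our argument concerns a uniformly random pair.
It does not address the quenched model proposed there, in which the graph is chosen uniformly first.

\begin{thebibliography}{99}

\bibitem{ABST}
L.~Addario-Berry, P.~Beltran, B.~Stufler and P.~Th\'evenin.
Scaling limits of multitype Bienaym\'e trees.
arXiv:2507.23241, 2025.

\bibitem{BGKN}
M.~Bodirsky, O.~Gim\'enez, M.~Kang and M.~Noy.
Enumeration and limit laws for series--parallel graphs.
\emph{European J. Combin.} 28 (2007), 2091--2105.

\bibitem{CNW}
J.~Chover, P.~Ney and S.~Wainger.
Functions of probability measures.
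\emph{J. Analyse Math.} 26 (1973), 255--302.

\bibitem{Drmota97}
M.~Drmota.
Systems of functional equations.
\emph{Random Structures Algorithms} 10 (1997), 103--124.

\bibitem{DrmotaBook}
M.~Drmota.
\emph{Random Trees}.
Springer, 2009.

\bibitem{DFKKR}
M.~Drmota, \'E.~Fusy, M.~Kang, V.~Kraus and J.~Ru\'e.
Asymptotic study of subcritical graph classes.
\emph{SIAM J. Discrete Math.} 25 (2011), 1615--1651.

\bibitem{DRRR}
M.~Drmota, L.~Ramos, C.~Requil\'e and J.~Ru\'e.
Maximal independent sets and maximal matchings in series-parallel and related graph classes.
\emph{Electron. J. Combin.} 27(1) (2020), \#P1.5.
We refer to the version arXiv:1904.10244.

\bibitem{EKL}
J.~Esparza, S.~Kiefer and M.~Luttenberger.
Computing the least fixed point of positive polynomial systems.
\emph{SIAM J. Comput.} 39 (2010); arXiv:1001.0340.

\bibitem{FS}
P.~Flajolet and R.~Sedgewick.
\emph{Analytic Combinatorics}.
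Cambridge University Press, 2009.

\bibitem{JRW}
S.~Janson, O.~Riordan and L.~Warnke.
Sesqui-type branching processes.
\emph{Stochastic Process. Appl.} 128 (2018); arXiv:1706.00283.

\bibitem{KSSW}
M.~Kang, Z.~Salvy, B.~Stufler and R.~Wdowinski.
Scaling limits of series-parallel graphs with both vertex and edge counts.
arXiv:2612.26623, 2026.

\bibitem{MM}
A.~Meir and J.~W.~Moon.
On maximal independent sets of nodes in trees.
\emph{J. Graph Theory} 12 (1988), 265--283.

\bibitem{Miermont}
G.~Miermont.
Invariance principles for spatial multitype Galton--Watson trees.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 44 (2008), 1128--1161.

\bibitem{Stephenson}
R.~Stephenson.
Local convergence of large critical multi-type Galton--Watson trees and applications to random maps.
\emph{J. Theoret. Probab.} 31 (2018); arXiv:1412.6911.

\bibitem{Stufler}
B.~Stufler.
Rerooting multi-type branching trees: the infinite spine case.
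\emph{J. Theoret. Probab.} 35 (2022); arXiv:1908.04843.

\end{thebibliography}

\end{document}
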